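\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}

\title{On incidentor colourings with bounded differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(k,l)$-colouring of a directed multigraph gives a positive integer to each end of each arc, so that the ends at any vertex receive distinct colours and the head of every arc exceeds its tail by at least $k$ and at most $l$. Let $\chi_{k,l}(\Delta)$ be the least number of colours that suffices for all multigraphs of maximum degree $\Delta$. It is known that $\chi_{k,\infty}(\Delta)=\Delta+k$. We show that $\chi_{k,k+12}(\Delta)=\Delta+k$ for all $k$ and $\Delta$. This confirms a conjecture of Melnikov, Pyatkin and Vizing that $l$ can be chosen independently of $\Delta$.

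In the second part of the paper, we prove the ordering theorem on which this rests: the edges of any bipartite multigraph can be spread over $m$ time steps so that, at every time, every vertex has received its proportional share of edges, rounded up or down.
\end{abstract}

\section{Introduction}

Incidentor colourings were introduced by Pyatkin \cite{P95}. Let $G=(V,E)$ be a finite directed multigraph. We write $d^+(v)$ and $d^-(v)$ for the out-degree and in-degree of a vertex $v$, and $d(v)=d^+(v)+d^-(v)$ for its degree. An arc $e$ from $u$ to $v$ has an \emph{initial incidentor} $(u,e)$ and a \emph{final incidentor} $(v,e)$. For integers $0\le k\le l$, a \emph{$(k,l)$-colouring with $s$ colours} is a map $f$ from the incidentors to $[s]=\{1,\dots,s\}$ such that incidentors at the same vertex have different colours and
\[
k\le f(v,e)-f(u,e)\le l\qquad\text{for every arc $e$ from $u$ to $v$.}
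\]
We also allow $l=\infty$. Let $\chi_{k,l}(G)$ be the least such $s$, and let $\chi_{k,l}(\Delta)$ be its maximum over all $G$ of maximum degree at most $\Delta$.

A $(0,0)$-colouring is a proper edge-colouring, so Shannon's theorem gives $\chi_{0,0}(\Delta)=\lfloor3\Delta/2\rfloor$. In general, a vertex of out-degree $\Delta$ has an initial incidentor of colour at least $\Delta$, and hence
\begin{equation}\label{eq:lower}
\chi_{k,l}(\Delta)\ge\Delta+k .
\end{equation}

These colourings describe schedules in a communication network. The arcs are messages, each vertex can send or receive one message per time step, and a message needs $k$ steps to reach its destination. The parameter $l$ says that no message may then be kept waiting for more than $l-k$ steps.

When waiting is unrestricted, the problem is solved. We have
\begin{equation}\label{eq:pyatkin}
\chi_{k,\infty}(G)=\max\{\Delta(G),\,k+\Delta^+(G),\,k+\Delta^-(G)\},
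\end{equation}
where $\Delta^+$ and $\Delta^-$ are the maximum out-degree and in-degree (see \cite{P02}), and so $\chi_{k,\infty}(\Delta)=\Delta+k$. Melnikov, Pyatkin and Vizing \cite{MPV} began the study of finite $l$. They proved that $\chi_{0,1}(\Delta)=\Delta$, and conjectured that for every $k$ there is an $l$ such that $\chi_{k,l}(\Delta)=\Delta+k$ for all $\Delta$. Pyatkin \cite{P04} showed that $l=k$ does not always suffice, and that $l\ge\max\{k,\lceil\Delta/2\rceil\}$ does. Golovachev and Pyatkin \cite{GP} lowered the latter threshold by one when $k=1$.\footnote{We have not been able to consult the original texts of the papers cited in this paragraph. None of their results is used in the proofs of our theorems.} To our knowledge, the conjecture was open for every $k\ge1$, and all known sufficient values of $l$ grew linearly with $\Delta$. Our main result is as follows.

\begin{theorem}\label{thm:main}
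Let $k\ge0$ and $\Delta\ge1$. Every directed multigraph of maximum degree at most $\Delta$ has a $(k,k+12)$-colouring with $\Delta+k$ colours.
\end{theorem}

Together with \eqref{eq:lower}, this proves the conjecture, with a waiting time that depends on neither $\Delta$ nor $k$.

\begin{corollary}
We have $\chi_{k,l}(\Delta)=\Delta+k$ for all $k\ge0$, $\Delta\ge1$ and $l\ge k+12$.
\end{corollary}

We prove Theorem~\ref{thm:main} by repeatedly removing almost regular spanning subgraphs of degree about $k+6$. Parity can prevent these subgraphs from being regular, but we are able to prescribe the sign of the accumulated error at each vertex, and the right sign costs no extra colour. We then spread the arcs of each subgraph evenly in time and finish with Hall's theorem.

The second part of the paper supplies the spreading step. For an integer $a$ and a real number $b$, we write $a\approx b$ if $a\in\{\lfloor b\rfloor,\lceil b\rceil\}$.

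\begin{theorem}\label{thm:quota}
Let $B$ be a bipartite multigraph and let $m\ge1$ be an integer. There is a map $t\colon E(B)\to[m]$ such that, for every vertex $w$ and every $x\in\{0,\dots,m\}$,
\[
|\{e\ni w: t(e)\le x\}|\approx \frac{x\,d_B(w)}{m}.
\]
\end{theorem}

For a single value of $x$ this is a standard consequence of the integrality of flows. If the condition is imposed on one side of $B$ only, it amounts to the theorem of Balinski and Young \cite{BY} on apportionment within quota. We need it on both sides and for all $x$ at once.

\section{An upper bound on $\chi_{k,l}(\Delta)$}\label{sec:upper}

We say that $G$ is \emph{$\Delta$-regular} if $d(v)=\Delta$ for every $v$. We will deduce Theorem~\ref{thm:main} from the following lemma, which gives each arc a provisional time.

\begin{lemma}\label{lem:times}
Let $K\ge6$ be an integer and let $G$ be a $\Delta$-regular directed multigraph. There is a map $t\colon E\to[\Delta]$ with the following property. For a vertex $v$ and an integer $y$, let $T_v(y)$ and $H_v(y)$ count the arcs $e$ with $t(e)\le y$ that leave $v$ and enter $v$, respectively, and put
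\[
\Phi_v(y)=T_v(y)+H_v(y-K).
\]
Then, for every $v$,
\begin{enumerate}[(i)]
\item $\Phi_v(y)-\Phi_v(z)\le y-z+6$ for all integers $z\le y$;
\item $y-K\le\Phi_v(y)\le y$ for all integers $0\le y\le\Delta+K$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:times}]
We may assume that $G$ is $\Delta$-regular: otherwise take two copies of $G$ and add $\Delta-d(v)$ arcs from each vertex $v$ to its copy. Apply Lemma~\ref{lem:times} with $K=k+6$. Give the initial and final incidentors of an arc $e$ the \emph{windows}
\[
[t(e)-6,\ t(e)]\qquad\text{and}\qquad[t(e)+k,\ t(e)+k+6],
\]
respectively. If every incidentor is coloured from its window, then the difference along every arc lies between $k$ and $k+12$. The \emph{list} of an incidentor is the intersection of its window with $[\Delta+k]$. It is non-empty, as it contains $t(e)$ or $t(e)+k$. It remains to choose distinct colours from the lists at each vertex $v$, and this can be done for each vertex separately.

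The lists are intervals, so by Hall's theorem it suffices to show that, for all $0\le x<y\le\Delta+k$, at most $y-x$ lists at $v$ are contained in $[x+1,y]$. Observe that $\Phi_v(y)$ counts the windows at $v$ whose upper end is at most $y$. Likewise, $\Phi_v(x+6)$ counts those whose lower end is at most $x$.
\begin{itemize}
\item Suppose that $x>0$ and $y<\Delta+k$. A list lies in $[x+1,y]$ only if the whole window does. There is no such window if $y\le x+6$. Otherwise there are $\Phi_v(y)-\Phi_v(x+6)$ of them, which is at most $y-x$ by (i).
\item If $x=0$ and $y<\Delta+k$, the number of lists is $\Phi_v(y)$, which is at most $y$ by (ii).
\item If $x>0$ and $y=\Delta+k$, the number of lists is $\Delta-\Phi_v(x+6)$. By (ii), this is at most $\Delta-(x+6-K)=y-x$.
\item If $x=0$ and $y=\Delta+k$, the number of lists is $\Delta\le y-x$.
\end{itemize}
Thus Hall's condition holds at every vertex.
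\end{proof}

We now turn to Lemma~\ref{lem:times}, and fix $G$ and $K$ as in its statement. Let $q=\lceil\Delta/K\rceil$, and set
\[
x_0=0,\qquad x_j=\Delta-(q-j)K,\qquad m_j=x_j-x_{j-1}\qquad(1\le j\le q).
\]
Thus $1\le m_1\le K$, and $m_j=K$ for $j\ge2$. For each vertex $v$, put
\[
\gamma(v)=\begin{cases}-1&\text{if }d^+(v)\ge\Delta/2,\\ 0&\text{otherwise.}\end{cases}
\]
The next lemma distributes the arcs among the periods $(x_{j-1},x_j]$. Its second condition says that a vertex which mostly sends is never ahead of time, while a vertex which mostly receives is never behind.

\begin{lemma}\label{lem:blocks}
The arcs of $G$ can be partitioned into spanning subgraphs $G_1,\dots,G_q$ such that, for every $v$ and $j$,
\begin{enumerate}[(a)]
\item $d^+_{G_j}(v)\approx m_jd^+(v)/\Delta$ and $d^-_{G_j}(v)\approx m_jd^-(v)/\Delta$;
\item $d_{G_1}(v)+\dots+d_{G_j}(v)-x_j\in\{\gamma(v),\gamma(v)+1\}$.
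\end{enumerate}
\end{lemma}

The \emph{split graph} of a directed multigraph has two vertices $v^+,v^-$ for each vertex $v$, and an edge $u^+v^-$ for each arc from $u$ to $v$. It is bipartite.

\begin{proof}[Proof of Lemma~\ref{lem:times} assuming Lemma~\ref{lem:blocks} and Theorem~\ref{thm:quota}]
Apply Theorem~\ref{thm:quota} to the split graph of $G_j$ with $m=m_j$, and add $x_{j-1}$ to the resulting values. Doing this for every $j$ defines $t\colon E\to[\Delta]$.

Fix a vertex $v$ and drop it from the notation. Let $\alpha=d^+/\Delta$ and $\beta=d^-/\Delta$, so that $\alpha+\beta=1$, and let $c(y)=\min\{\max\{y,0\},\Delta\}$. Let $\bar T$ and $\bar H$ be the continuous functions that agree with $T$ and $H$ at $x_0,\dots,x_q$, are linear between consecutive such points, and are constant on $(-\infty,0]$ and on $[\Delta,\infty)$. By (a), all their slopes lie in $[0,1]$. Theorem~\ref{thm:quota} and (b) give, for every integer $y$,
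\begin{gather}
|T(y)-\bar T(y)|<1,\qquad |H(y)-\bar H(y)|<1,\label{eq:close}\\
\gamma\le\bar T(y)+\bar H(y)-c(y)\le\gamma+1.\label{eq:total}
\end{gather}

\medskip\noindent\emph{Step 1: increments over $K$ time steps.} Define
\[
D(y)=\bar H(y)-\bar H(y-K)-\beta\bigl(c(y)-c(y-K)\bigr).
\]
Then $D(y)=\sum_j\lambda_j\eps_j$, where $\eps_j=d^-_{G_j}-\beta m_j$ and $\lambda_j\in[0,1]$ is the proportion of $[x_{j-1},x_j]$ that lies in $[y-K,y]$. Let $\phi=\beta K-\lfloor\beta K\rfloor$. By (a), we have $|\eps_1|<1$, and $\eps_j\in[-\phi,1-\phi]$ for $j\ge2$. Moreover $\sum_{j\ge2}\lambda_j\le1$, since these periods have length $K$. Therefore
\begin{equation}\label{eq:D}
-\phi+\min\{\eps_1,0\}\le D(y)\le1-\phi+\max\{\eps_1,0\}.
\end{equation}
In particular, all values of $D$ lie in an interval of length less than $2$.

If $K\le y\le\Delta$, then \eqref{eq:D} gives $\bar H(y)-\bar H(y-K)\ge\lfloor\beta K\rfloor-1$. The same argument applies to $\bar T$, with $\alpha$ in place of $\beta$. As $K\ge6$, for $K\le y\le\Delta$ we obtain
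\begin{equation}\label{eq:gain}
\begin{aligned}
\bar H(y)-\bar H(y-K)&\ge2&&\text{if }\gamma=0,\\
\bar T(y)-\bar T(y-K)&\ge2&&\text{if }\gamma=-1.
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 2: proof of (i).} The function $\psi(y)=\alpha c(y)+\beta c(y-K)$ is $1$-Lipschitz, and
\[
\Phi(y)-\psi(y)=(T-\bar T)(y)+(H-\bar H)(y-K)+(\bar T+\bar H-c)(y)-D(y).
\]
Between any two integers, the third term changes by at most $1$, and each of the other three changes by less than $2$. Hence $\Phi(y)-\Phi(z)<y-z+7$ for $z\le y$. Both sides are integers, so (i) follows.

\medskip\noindent\emph{Step 3: the upper bound in (ii).} Since $\Phi\le\Delta$, we may assume that $0\le y\le\Delta$. By integrality, it suffices to show that $\Phi(y)<y+1$.

Suppose that $\gamma=-1$, and choose $j$ with $x_{j-1}\le y\le x_j$. As $m_j\le K$, we have $H(y-K)\le H(x_{j-1})\le\bar H(y)$. By \eqref{eq:close} and \eqref{eq:total},
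\[
\Phi(y)<\bar T(y)+1+\bar H(y)\le y+1 .
\]
Now suppose that $\gamma=0$. If $y<K$, then $\Phi(y)=T(y)<\bar T(y)+1\le y+1$. If $y\ge K$, then \eqref{eq:close}, \eqref{eq:gain} and \eqref{eq:total} give
\[
\Phi(y)<\bar T(y)+\bar H(y-K)+2\le\bar T(y)+\bar H(y)\le y+1 .
\]

\medskip\noindent\emph{Step 4: the lower bound in (ii).} Put $w=y-K$. Since $\Phi\ge0$, we may assume that $0\le w\le\Delta$, and it suffices to show that $\Phi(y)>w-1$.

Suppose that $\gamma=0$, and choose $j$ with $x_{j-1}\le w\le x_j$. Then $T(y)\ge T(x_j)\ge\bar T(w)$, so
\[
\Phi(y)>\bar T(w)+\bar H(w)-1\ge w-1 .
\]
Now suppose that $\gamma=-1$. If $y>\Delta$, then $T(y)=d^+$ and $\bar H(w)\ge d^--(\Delta-w)$, whence $\Phi(y)>w-1$. If $y\le\Delta$, then \eqref{eq:close}, \eqref{eq:gain} and \eqref{eq:total} give
\[
\Phi(y)>\bar T(y)+\bar H(w)-2\ge\bar T(w)+\bar H(w)\ge w-1 .\qedhere
\]
\end{proof}

For Lemma~\ref{lem:blocks} we need one classical result. A family of sets is \emph{laminar} if any two of its members are disjoint or nested. The incidence matrix of the union of two laminar families is totally unimodular (see \cite[Chapter 41]{Sch}), and so the Hoffman--Kruskal theorem gives the following.

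\begin{theorem}\label{thm:laminar}
Let $\mathcal A_1$ and $\mathcal A_2$ be laminar families of subsets of a finite set $S$, and let $\theta\in[0,1]$. There is a set $Z\subseteq S$ such that $|Z\cap A|\approx\theta|A|$ for all $A\in\mathcal A_1\cup\mathcal A_2$.
\end{theorem}

Allowing two consecutive degrees at each vertex removes the parity obstructions to finding a factor; this goes back to Lov\'asz \cite{Lov}. Our main rounding lemma shows that the out-degrees and in-degrees can be controlled at the same time.

\begin{lemma}\label{lem:round}
Let $F$ be a directed multigraph and let $\theta\in[0,1]$. For each vertex $v$, let $g(v)$ be an integer with $g(v)\le\theta d_F(v)\le g(v)+1$. Then $F$ has a spanning subgraph $F'$ such that, for every $v$,
\[
d^+_{F'}(v)\approx\theta d^+_F(v),\qquad d^-_{F'}(v)\approx\theta d^-_F(v),\qquad d_{F'}(v)\in\{g(v),g(v)+1\}.
\]
\end{lemma}

\begin{proof}
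Let $O_v$ and $I_v$ be the sets of arcs leaving and entering $v$, and let $S=E(F)\times\{1,2\}$. For $i=1,2$, let $\mathcal A_i$ contain, for each $v$, the sets $O_v\times\{i\}$ and $I_v\times\{3-i\}$ together with their union. Both families are laminar. Take $Z$ from Theorem~\ref{thm:laminar}, and define
\[
z(e)=\tfrac12\bigl|Z\cap\{(e,1),(e,2)\}\bigr|\in\{0,\tfrac12,1\}.
\]
We write $z(X)=\sum_{e\in X}z(e)$. Averaging over the two families gives
\begin{gather}
\lfloor\theta|X|\rfloor\le z(X)\le\lceil\theta|X|\rceil\qquad\text{for }X\in\{O_v,I_v\},\label{eq:class}\\
g(v)\le z(O_v)+z(I_v)\le g(v)+1.\label{eq:sum}
\end{gather}
We will round the values $\frac12$ to $0$ or $1$ while preserving these inequalities.

Let $B$ be the split graph of the arcs with $z(e)=\frac12$. Decompose its edges into cycles and paths so that each vertex of odd degree is an end of exactly one path, and no other vertex is an end of a path. Round alternately up and down along each cycle and path. This is possible because the cycles are even, and each path can be rounded in two opposite ways.

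At a vertex of even degree in $B$, the sum of $z$ does not change. At a vertex of odd degree, it starts halfway between two integers and changes by $\frac12$. Hence \eqref{eq:class} is preserved however the paths are rounded. For the same reason, \eqref{eq:sum} is preserved unless both $v^+$ and $v^-$ have odd degree. Call such a vertex $v$ \emph{critical}.

At a critical vertex, $z(O_v)+z(I_v)$ is an integer. If it equals $g(v)$, then \eqref{eq:sum} survives provided that at least one of the two path ends at $v^+$ and $v^-$ is rounded up. If it equals $g(v)+1$, it suffices that at least one of them is rounded down. Each critical vertex has two path ends, and each path has only two ends. By Hall's theorem, we can therefore assign distinct paths to the critical vertices so that the path assigned to $v$ has an end at $v^+$ or $v^-$. Round that path in the way that $v$ requires, and round the unassigned paths in either way. The arcs that now have value $1$ form $F'$.
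\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
We choose $G_1,\dots,G_q$ in turn. Let $R_j$ be the subgraph that remains after $G_1,\dots,G_j$ have been removed, and write
\[
d_{R_j}(v)=\Delta-x_j-e_j(v).
\]
Condition (b) says that $e_j(v)\in\{\gamma(v),\gamma(v)+1\}$. This holds for $j=0$, as $e_0(v)=0$.

Suppose that it holds for $j-1$, and set
\[
\theta=\frac{m_j}{\Delta-x_{j-1}},\qquad g(v)=m_j+\gamma(v)-e_{j-1}(v).
\]
Both $0$ and $e_{j-1}(v)$ lie in $[\gamma(v),\gamma(v)+1]$, so
\[
\theta d_{R_{j-1}}(v)-g(v)=(1-\theta)e_{j-1}(v)-\gamma(v)\in[0,1].
\]
Let $G_j$ be the subgraph of $R_{j-1}$ given by Lemma~\ref{lem:round}. Then $e_j(v)=\gamma(v)+d_{G_j}(v)-g(v)$, so (b) holds for $j$. When $j=q$ we have $\theta=1$, and thus every arc is used.

It remains to check (a). We treat out-degrees, the argument for in-degrees being the same. For $j=1$ we have $\theta=m_1/\Delta$, and (a) is immediate. Put $\mu=Kd^+(v)/\Delta$. Then $d^+_{R_1}(v)\approx(q-1)\mu$, so
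\begin{equation}\label{eq:remaining}
(q-j)\lfloor\mu\rfloor\le d^+_{R_j}(v)\le(q-j)\lceil\mu\rceil
\end{equation}
holds for $j=1$. For $j\ge2$ we have $\theta=1/(q-j+1)$, and
\[
d^+_{G_j}(v)\approx\theta\, d^+_{R_{j-1}}(v),\qquad d^+_{R_j}(v)\approx(1-\theta)\,d^+_{R_{j-1}}(v).
\]
Rounding preserves integer bounds. Hence \eqref{eq:remaining} for $j-1$ implies both $d^+_{G_j}(v)\approx\mu$ and \eqref{eq:remaining} for $j$, which completes the induction.
\end{proof}

\section{Proportional orderings of the edges of a bipartite multigraph}\label{sec:quota}

We now prove Theorem~\ref{thm:quota}. We place the edges in $[0,1]$ and improve the placement repeatedly: one half of the edges is compressed into $[0,\frac12]$, and the other half is compressed into $[\frac12,1]$ in reverse order. This operation comes from Chobanyan's proof \cite{Cho} of the transference between signed sums and rearranged sums of vectors. We choose the halves by pairing consecutive edges, as is usual when balancing two orderings (see also Knuth \cite{Knu}). The point is that the error relative to the exact quota intervals is halved in each round, with no additive loss.

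For $\eta>0$, call a map $\tau\colon E(B)\to[0,1]$ \emph{$\eta$-good} if the edges at each vertex, of degree $d$ say, can be listed as $e_1,\dots,e_d$ so that
\begin{equation}\label{eq:good}
\frac{i-1}{d}-\eta\le\tau(e_i)\le\frac id+\eta\qquad(1\le i\le d).
\end{equation}

\begin{lemma}\label{lem:fold}
Let $\tau$ be $\eta$-good. There is a random map $\tau'$, which is always $\eta/2$-good, such that for each edge $e$ the value $\tau'(e)$ is $\tau(e)/2$ or $1-\tau(e)/2$ with equal probability.
\end{lemma}

\begin{proof}
At each vertex, take a listing as in \eqref{eq:good}, and pair $e_{2i-1}$ with $e_{2i}$ for $1\le i\le d/2$. The pairs from either side of $B$ form a matching on the set $E(B)$. A union of two matchings is bipartite, so we can colour $E(B)$ red and blue in such a way that every pair has both colours. Exchange the two colours with probability $\frac12$. Then put $\tau'(e)=\tau(e)/2$ if $e$ is red, and $\tau'(e)=1-\tau(e)/2$ if $e$ is blue.

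Consider a vertex of degree $d$, and write $J_i=[(i-1)/d,\,i/d]$. Under $\tau$, both edges of its $i$th pair lie within $\eta$ of $[(2i-2)/d,\,2i/d]$. Under $\tau'$, the red one therefore lies within $\eta/2$ of $J_i$, and the blue one within $\eta/2$ of $J_{d+1-i}$. If $d$ is odd, the unpaired edge satisfies $1-1/d-\eta\le\tau(e_d)\le1$. Whichever colour it has, it follows that
\[
\Bigl|\tau'(e_d)-\frac12\Bigr|\le\frac1{2d}+\frac\eta2,
\]
so it lies within $\eta/2$ of $J_{(d+1)/2}$. Each of $J_1,\dots,J_d$ has been used exactly once, and thus $\tau'$ is $\eta/2$-good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quota}]
The constant map with value $\frac12$ is $\frac12$-good. Choose $s$ with $2^s>2(m+1)|E(B)|$, and apply Lemma~\ref{lem:fold} $s$ times, using fresh randomness each time. The resulting map $\tau$ is $\eta$-good for $\eta=2^{-s-1}$. By induction on $s$, each value $\tau(e)$ is uniformly distributed on the $2^s$ odd multiples of $\eta$ in $(0,1)$.

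At most two of these multiples lie within $\eta$ of any given point. By the union bound, there is an outcome in which
\begin{equation}\label{eq:far}
|\tau(e)-x/m|>\eta\qquad\text{for all $e\in E(B)$ and $x\in\{0,\dots,m\}$.}
\end{equation}
Fix such an outcome and set $t(e)=\lceil m\tau(e)\rceil$. Then $t(e)\le x$ if and only if $\tau(e)\le x/m$.

List the edges at a vertex as in \eqref{eq:good}. If $i\le xd/m$, then $\tau(e_i)\le x/m+\eta$, and \eqref{eq:far} forces $\tau(e_i)<x/m$. If $i-1\ge xd/m$, then $\tau(e_i)\ge x/m-\eta$, and \eqref{eq:far} forces $\tau(e_i)>x/m$. The number of indices $i$ with $t(e_i)\le x$ therefore lies between $\lfloor xd/m\rfloor$ and $\lceil xd/m\rceil$.
\end{proof}

\section{Concluding remarks}

One might hope that bounded waiting also suffices to attain \eqref{eq:pyatkin} for each individual multigraph. This fails for every $k\ge1$. Let $\Delta\ge2k$, and let $G$ consist of $k$ arcs from $u$ to $v$ and $\Delta-k$ arcs from $v$ to $u$. Then \eqref{eq:pyatkin} gives the value $\Delta$. In a colouring with $\Delta$ colours, the colours $1,\dots,k$ at $u$ must be on initial incidentors, and the colours $\Delta-k+1,\dots,\Delta$ at $v$ must be on final incidentors. The arcs from $u$ to $v$ then have average difference $\Delta-k$, so $l\ge\Delta-k$.

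Our proof is constructive. It uses only flow and matching computations and logarithmically many applications of Lemma~\ref{lem:fold} for each subgraph $G_j$. Increasing $s$ by one makes \eqref{eq:far} hold with probability at least $\frac12$, so the colouring can be found in expected polynomial time.

Let $l(k)$ be the least $l$ such that $\chi_{k,l}(\Delta)=\Delta+k$ for all $\Delta$. We have shown that $k\le l(k)\le k+12$, and we do not expect the constant $12$ to be best possible. The value $l(0)=1$ suggests the following question.

\begin{question}
Is $\chi_{k,k+1}(\Delta)=\Delta+k$ for all $k$ and $\Delta$?
\end{question}

\end{document}
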